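\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Coo}{C^\infty}
\newcommand{\Cooc}{C_c^\infty}
\newcommand{\Pt}{{}^tP}
\newcommand{\eps}{\varepsilon}
\newcommand{\dV}{\,\mathrm{dV}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Op}{\operatorname{Op}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{Green hyperbolicity and the Cauchy problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Green-hyperbolic operators, globally hyperbolic Lorentzian manifolds, weakly hyperbolic systems, Cauchy problem, a priori estimate, finite propagation speed}
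\subjclass[2020]{58J45, 35L45, 35L55, 35B45}

\begin{document}

\begin{abstract}
We characterize the Green-hyperbolic operators among all linear differential operators with nondegenerate principal symbol on a globally hyperbolic spacetime.
They are those for which no timelike covector is characteristic and the Cauchy problem is uniquely solvable on the level sets of one Cauchy temporal function.
Solvability may be replaced by local a priori estimates with an arbitrary finite loss of derivatives.
Causal propagation and the Green's operators of the dual operator are then automatic.
An example shows that, without a condition on the symbol, an operator can have both Green's operators although its dual is not Green hyperbolic.
\end{abstract}

\maketitle

\section*{Introduction}

A linear differential operator $P$ on a globally hyperbolic manifold is Green hyperbolic if both $P$ and its formal dual $\Pt$ have advanced and retarded Green's operators.
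The notion is due to B\"ar and Ginoux \cite{BG12}.
B\"ar developed its theory in \cite{B15} and proved that symmetric hyperbolic systems belong to this class \cite[Thm.~5.9]{B15}.
He also pointed out that no description of the class through a Cauchy problem was apparent \cite[Rem.~3.18]{B15}.

In this paper we replace symmetric hyperbolicity by a condition which is necessary and sufficient.
It applies to systems of any order whose principal symbol is, at each point, invertible for at least one covector.
Such a system is Green hyperbolic if and only if no timelike covector is characteristic and the Cauchy problem is uniquely solvable on the level sets of a single Cauchy temporal function (Theorem~\ref{thm:main}).
It even suffices to have local a priori estimates for compactly supported sections, with any finite loss of derivatives.
Nothing is assumed about symmetrizers, multiplicities of characteristics, the speed of propagation, or the dual operator.

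The usual proof of finite propagation speed needs estimates for many time functions, so it needs hypotheses which survive a change of time.
M\'etivier \cite{Me14} established this invariance for first-order systems with Lipschitz microlocal symmetrizers; see \cite{CDFM} for log-Lipschitz results.
Kajitani and Wakabayashi \cite{KW} derive well-posedness from microlocal a priori estimates.
Once uniqueness across all spacelike hypersurfaces is known, the sharp domain of influence follows \cite{JMR05,R05}.
But with smooth coefficients, hyperbolicity of the symbol alone does not give uniqueness \cite{CJS87}.
We show that one estimate for one time function does.
To our knowledge this is new.

The first section introduces the conditions on the symbol and the a priori estimate.
Besides operators with nondegenerate symbol we consider those which divide a weakly hyperbolic operator, such as the Proca operator.
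The second section adapts the theorem of Lax \cite{L57} and Mizohata \cite{Mi61} to our hypotheses.

The third section contains the main step, the construction of local solutions with controlled support.
We regularize the coefficients on a frequency-dependent scale, an idea going back to \cite{CDS79}.
We then invert the regularized operator with exponential weights, as in Bronshtein's work on Gevrey classes \cite{Br80}; compare also \cite{CNR}.
The resulting approximate solutions may be exponentially large.
The new point is that they can be taken to be polynomials, and that Markov's inequality and the a priori estimate then force them to converge in $\Coo$.

In the fourth section we prove the characterization.
It implies that, for these operators, Green hyperbolicity is a local property and passes from a product to its factors.
The last section shows that a condition on the symbol is needed.
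Following Fewster and Klein \cite{FK25}, call $P$ semi-Green-hyperbolic if $P$ itself has both Green's operators.
For the operators above this implies Green hyperbolicity.
We construct a first-order system on two-dimensional Minkowski space for which it does not.

\section{Symbols and Estimates}

\subsection{Conventions}
Let $M$ be a globally hyperbolic Lorentzian manifold of dimension $n\ge2$ and let $P:\Coo(M,E_1)\to\Coo(M,E_2)$ be a linear differential operator.
Real bundles are complexified.
A timelike covector is future directed if it is positive on future-directed causal vectors.
A smooth function is \emph{temporal} if its differential is future-directed timelike.
A \emph{Cauchy temporal function} is a surjective temporal function $t:M\to\R$ whose level sets are Cauchy hypersurfaces.
Every globally hyperbolic manifold has one \cite{BS05}.

As in \cite{B15}, an \emph{advanced Green's operator} is a linear map $G_+:\Cooc(M,E_2)\to\Coo(M,E_1)$ such that $PG_+$ and $G_+P$ are the identity on compactly supported sections and $\supp G_+f\subset J^+(\supp f)$.
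A \emph{retarded} one is defined with $J^-$.
A closed set $A$ is \emph{past compact} if all sets $A\cap J^-(x)$ are compact.
Then $J^+(A)$ is closed and past compact.

We use the following result \cite[Thm.~3.8, Cor.~3.11]{B15}, whose proof involves only $G_+$.
If $G_+$ exists, then it is continuous, $P$ is bijective on smooth sections with past-compact support, and $\supp u\subset J^+(\supp Pu)$ for such sections $u$.

We also use Seeley's extension theorem \cite{Se64} in the following form.
Let $\Gamma\subset\R^n$ be a closed half-space, or an intersection of two of them with nonempty interior, and let $U\Subset U'$ be open.
Then for each $v\in\Cooc(U)$ there is a smooth $\tilde v$, supported in a fixed compact subset of $U'$, such that
\begin{equation}\label{eq:ext}
\tilde v|_\Gamma=v|_\Gamma \quad\text{and}\quad \|\tilde v\|_{C^N}\le C_N\|v\|_{C^N(\Gamma)}\text{ for all }N.
\end{equation}

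\subsection{Operators of hyperbolic type}
In local coordinates write $P=\sum_{|\alpha|\le m}a_\alpha(x)D^\alpha$ with $D=-i\partial$.
We regard the principal symbol $\sigma_P(x,\zeta)=\sum_{|\alpha|=m}a_\alpha(x)\zeta^\alpha$ as a polynomial in the complex covector $\zeta$.
A covector is \emph{characteristic} if $\sigma_P$ is not invertible there.

\begin{dfn}
An operator of order $m\ge1$ has \emph{nondegenerate symbol} if at each point some covector is not characteristic.
It is \emph{weakly hyperbolic} if $\xi+i\theta$ is noncharacteristic for all real $\xi$ and all timelike $\theta$.

An operator $P$ is \emph{of hyperbolic type} if near each point there are differential operators $Q$ and $Q'$ such that $PQ$ and $Q'P$ are weakly hyperbolic.
\end{dfn}

These properties pass to $\Pt$ and do not depend on the time orientation.
A weakly hyperbolic operator is of hyperbolic type and has no characteristic timelike covectors.

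\begin{ex}
Wave operators are weakly hyperbolic, and hence so are Dirac-type operators.
The Proca operator $\delta d+m^2$ has degenerate symbol.
It is of hyperbolic type, with $Q=Q'=1+m^{-2}d\delta$.
A direct sum of operators of hyperbolic type is of hyperbolic type, because the orders can be matched by powers of a timelike derivative.
\end{ex}

\subsection{The forward estimate}

\begin{dfn}\label{def:est}
We say that $P$ satisfies the \emph{forward estimate} at $p\in M$ if there are a relatively compact open neighborhood $U$ of $p$, a temporal function $t$ defined near $\overline U$, and an integer $N\ge0$ with the following property.
For each $T\in\R$ there is a constant $C$ such that
\begin{equation}\label{eq:est}
\Big|\int\<\varphi,u\>\dV\Big|\le C\,\|\varphi\|_{C^N}\,\|Pu\|_{C^N(U\cap\{t\le T\})}
\end{equation}
for all $u\in\Cooc(U,E_1)$ and $\varphi\in\Cooc(U\cap\{t<T\},E_1^*)$.
The \emph{backward estimate} is the forward estimate for the opposite time orientation.
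\end{dfn}

The estimate persists when $U$ is made smaller, so we may always use $t$ as a coordinate.

For a Cauchy temporal function $t$, let $\F_T(E)$ be the Fr\'echet space of smooth sections of $E$ which vanish on $\{t\le T\}$.
We call $P$ \emph{forward solvable for $t$} if $P:\F_T(E_1)\to\F_T(E_2)$ is bijective for every $T$.

\begin{lem}\label{lem:easy}
If $P$ has an advanced Green's operator, then it is forward solvable for every Cauchy temporal function.
If $P$ is forward solvable for some Cauchy temporal function, then it satisfies the forward estimate at every point.
\end{lem}

\begin{proof}
The first claim holds because $\{t\ge T\}$ is past compact and equal to its own causal future.

For the second, take relatively compact coordinate neighborhoods $U\Subset U'$ of $p$ with $x^0=t$, and let $T_0<\inf_{U'}t$.
The inverse $G$ of $P$ on $\F_{T_0}$ is continuous by the open mapping theorem.
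Hence there is an $N$ with $\|Gf\|_{C^0(U)}\le C\|f\|_{C^N}$ for all $f\in\Cooc(U',E_2)$.
Let $u\in\Cooc(U,E_1)$ and $T>T_0$.
Apply \eqref{eq:ext} to $Pu$ and $\Gamma=\{t\le T\}$, and call the result $f$.
Then $f-Pu\in\F_T(E_2)$, so $Gf-u\in\F_T(E_1)$.
Therefore $\|u\|_{C^0(\Gamma)}\le C\|Pu\|_{C^N(\Gamma)}$, which implies \eqref{eq:est}.
\end{proof}

\subsection{The Cauchy problem}
Let $P$ have order $m\ge1$ and no characteristic timelike covectors.
Fix a connection on $E_1$ and a timelike vector field $\mathfrak n$.
We say that the Cauchy problem is \emph{uniquely solvable} on a smooth spacelike Cauchy hypersurface $\Sigma$ if
\[
Pu=f,\qquad \nabla_{\mathfrak n}^ju|_\Sigma=u_j\quad(0\le j<m)
\]
has exactly one solution $u\in\Coo(M,E_1)$ for all smooth data $f$ and $u_j$.

\begin{lem}\label{lem:cauchy}
The Cauchy problem is uniquely solvable on $\Sigma$ if and only if $P$ is bijective on the smooth sections supported in $J^+(\Sigma)$ and on those supported in $J^-(\Sigma)$.
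\end{lem}

\begin{proof}
Since $\Sigma$ is noncharacteristic, the data determine a unique formal solution along $\Sigma$.
By Borel's lemma it is the Taylor series of a smooth section.
Subtracting this section, we see that unique solvability is equivalent to bijectivity of $P$ on the sections vanishing to infinite order on $\Sigma$.
This space is the direct sum of the two spaces in the statement, and $P$ respects the decomposition.
\end{proof}

\section{Necessity of Weak Hyperbolicity}

\subsection{Approximate null solutions}

\begin{lem}\label{lem:null}
Let $P$ be a square system of order $m$ near $0\in\R^n$.
Let $\zeta_0$ be a characteristic complex covector and $\theta$ a noncharacteristic real covector at $0$.
For small $r>0$ put
\[
\Gamma:=\{x\in\R^n\mid x\cdot\Im(\zeta_0+z\theta)\ge0\text{ whenever }|z|=r\}.
\]
Then for all $N$, $K$ and each neighborhood $U$ of $0$ there are $u_h\in\Cooc(U)$ such that, as $h\searrow0$, we have $\|Pu_h\|_{C^N(\Gamma)}=O(h^K)$ and $u_h(hy)\to u_0(y)$ locally uniformly in $y$.
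Here $u_0$ is real analytic and $u_0(0)\ne0$.
\end{lem}

\begin{proof}
The polynomial $z\mapsto\det\sigma_P(0,\zeta_0+z\theta)$ is nonzero and vanishes at $0$.
For small $r$ it has no other zero in $|z|\le r$.
The inverse matrix has a pole at $0$, so there are $j\ge0$ and a vector $e$ with
\[
\oint_{|z|=r}z^j\sigma_P(0,\zeta_0+z\theta)^{-1}e\,dz\neq0.
\]
Let $\zeta=\zeta_0+z\theta+\eta$ with $|z|=r$ and $\eta\in\R^n$ small.
Then $\sigma_P(x,\zeta)$ is invertible for $x$ near $0$.
We have
\[
e^{-ix\cdot\zeta/h}h^mPe^{ix\cdot\zeta/h}=\sigma_P(x,\zeta)+hP_1+\dots+h^mP_m
\]
with differential operators $P_k$ independent of $h$.
So we can recursively find $q=\sum_{k<K'}h^kq_k(x,\zeta)$ with $q_0=\sigma_P^{-1}$ and
\[
h^mP(e^{ix\cdot\zeta/h}q)=e^{ix\cdot\zeta/h}(1+O(h^{K'})),
\]
where the remainder bound also holds for all derivatives in $x$.
Take $K'=K+m+N$, choose $g\in\Cooc(\R^n)$ with $g\ge0$, $\int g=1$ and small support around $0$, and put
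\[
v_h(x):=\int\oint_{|z|=r}e^{ix\cdot\zeta/h}q(x,\zeta)\,e\,z^j\,g(\eta)\,dz\,d\eta .
\]
In $Pv_h$ the leading term integrates to zero by Cauchy's theorem.
Since $|e^{ix\cdot\zeta/h}|\le1$ on $\Gamma$, we get $Pv_h=O(h^K)$ in $C^N$ on $\Gamma$ near $0$.
Integration by parts in $\eta$ shows that on $\Gamma$, away from $0$, all derivatives of $v_h$ decay faster than any power of $h$.
Let $u_h$ be the product of $v_h$ with a cutoff function equal to $1$ near $0$.
Then $u_h(hy)$ converges to $\int\oint e^{iy\cdot\zeta}\sigma_P(0,\zeta)^{-1}e\,z^jg\,dz\,d\eta$.
This function is real analytic, and it is nonzero at $y=0$ if $\supp g$ is small enough.
\end{proof}

\subsection{A theorem of Lax--Mizohata type}

\begin{prop}\label{prop:LM}
Let $P$ have nondegenerate symbol.
Each of the following conditions implies that $P$ is weakly hyperbolic:
\begin{enumerate}[(i)]
\item $P$ has an advanced Green's operator;
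\item no timelike covector is characteristic and $P$ satisfies the forward estimate at every point.
\end{enumerate}
\end{prop}

\begin{proof}
We work in coordinates centered at a point $p$.

(a)
Assume (i), and suppose that $\zeta_0=\xi-i\theta_0$ is characteristic at $p$ with $\theta_0$ timelike.
After replacing $\zeta_0$ by $-\zeta_0$ if necessary, $\theta_0$ is future directed.
Apply Lemma~\ref{lem:null} with any noncharacteristic real $\theta$ and with $r$ so small that $\theta_0\pm r\theta$ are future-directed timelike.
Then $\Gamma=\{x\mid x\cdot(\theta_0\pm r\theta)\le0\}$.
Both linear functions are temporal on a small causally convex neighborhood $U'$ of $p$, so $I^-(p)\cap U'\subset\Gamma$.

Take $U\Subset U'$ and $K=1$, and let $f_h$ be obtained from $Pu_h$ by \eqref{eq:ext}.
The section $f_h-Pu_h$ vanishes on $I^-(p)$.
Thus $G_+f_h=u_h$ on $I^-(p)$, and by continuity at $p$.
Since $G_+$ is continuous, for a suitable $N$ we have $|u_h(0)|\le C\|f_h\|_{C^N}=O(h)$.
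This contradicts $u_0(0)\ne0$.

(b)
Assume (ii) and let $x^0=t-t(p)$, with $t$ as in Definition~\ref{def:est}.
Suppose that $\xi+z_0\,dt$ is characteristic at $p$ with $\xi$ real and $\Im z_0\ne0$.
We may assume $\Im z_0<0$.
Lemma~\ref{lem:null} applies with $\theta=dt$ and $\Gamma=\{x^0\le0\}$.
As $u_0$ is analytic and nonzero, there is $\varphi_0\in\Cooc(\{y^0<0\})$ with $\int\<\varphi_0,u_0\>\,dy\ne0$.
Insert $u_h$ and $\varphi(x)=\varphi_0(x/h)$ into \eqref{eq:est} with $T=t(p)$.
The left side is at least a positive multiple of $h^n$ and the right side is $O(h^{K-N})$.
For large $K$ this is impossible.

Hence $\det\sigma_P(p,\cdot)$ is a homogeneous polynomial which is hyperbolic with respect to $dt$.
By G\aa rding's theorem \cite[Sec.~12.4]{H} it is hyperbolic with respect to every covector in the component of $dt$ in the complement of its real zero set.
This component contains all future-directed timelike covectors, which proves the claim.
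\end{proof}

\section{Local Solutions}

This section is devoted to the following statement.
The function $\psi$ in it need not be related to the function $t$ in the forward estimate.

\begin{prop}\label{prop:local}
Let $P$ satisfy the forward estimate at $p$, and let $L=PQ$ be weakly hyperbolic near $p$ for some differential operator $Q$.
Let $\psi$ be a temporal function on an open neighborhood $W$ of $p$.
Then there are a neighborhood $V\subset W$ of $p$ and $\delta>0$ such that for each $f\in\Cooc(V,E_2)$ there is $u\in\Cooc(W,E_1)$ with
\[
\supp(Pu-f)\subset\{\psi\ge\psi(p)+\delta\}.
\]
\end{prop}

\subsection{Coordinates and a weight function}
Let $U$, $t$, $N$ be as in Definition~\ref{def:est}.
In this section $m$ is the order of $L$ and $m_P$ that of $P$.
Choose coordinates $x=(x^0,x')$ centered at $p$ such that $x^0$ is a positive multiple of $t-t(p)$ and the metric at $p$ is the Minkowski metric.
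Then $d\psi(p)$ is a positive multiple of $dx^0+\omega\cdot dx'$ with $|\omega|<1$.
Fix $\mu$ and $\delta_0$ with
\[
\max\{\tfrac12,|\omega|\}<\mu<1,\qquad 0<\delta_0<\tfrac1{32},\qquad \delta_1:=\tfrac18(1-|\omega|/\mu)-3\delta_0>0 .
\]
Let $\Phi_0(x')$ be a real trigonometric polynomial with $|\nabla\Phi_0|\le\mu$ which differs from $2\delta_0-\mu|x'|$ by at most $\delta_0$ on $[-1,1]^{n-1}$.
A suitable Fej\'er mean of $2\delta_0-\mu\operatorname{dist}(x',2\pi\mathbb Z^{n-1})$ will do.
Put
\[
\Phi:=x^0+\Phi_0(x'),\qquad\Omega_0:=[-1,1]^n,\qquad\Omega:=\Omega_0\cap\{x^0\le\tfrac14\}.
\]
Then $\Phi(0)>0$, and $\Phi\le x^0-\mu|x'|+3\delta_0$ on $\Omega_0$.
It follows that $\Omega\cap\{\Phi\ge-\delta_0\}$ lies in the interior of $\Omega_0$, and that $x^0+\omega\cdot x'\ge\delta_1$ on $\Omega_0\cap\{\Phi\ge0,\,x^0\ge\frac18\}$.

Now dilate the coordinates, keeping the formula for $\Phi$, so that $[-3,3]^n$ represents a very small neighborhood of $p$ in $U\cap W$.
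We can arrange that on this cube the bundles are trivial, $L$ is weakly hyperbolic, and all covectors $dx^0+\omega'\cdot dx'$ with $|\omega'|\le\mu$ are timelike.
By Taylor's formula we can also arrange that, for some $\delta>0$,
\begin{equation}\label{eq:psi}
\psi\ge\psi(p)+\delta\quad\text{on }\Omega_0\cap\{\Phi\ge0,\,x^0\ge\tfrac18\}.
\end{equation}
Let $V$ be a ball around $0$ whose closure lies in $(-1,1)^n\cap\{\Phi>0,\,|x^0|<\frac18\}$.

Let $\T:=\R^n/2\pi\mathbb Z^n$ and choose a smooth map $\Psi:\T\to[-3,3]^n$ which is the identity on $[-2,2]^n$.
Composing the coefficients of $P$, $Q$, $L$ with $\Psi$ gives operators $\tilde P$, $\tilde Q$, $\tilde L$ on $\T$.
The principal symbol of $\tilde L$ is $\ell(x,\zeta):=\sigma_L(\Psi(x),\zeta)$.
The form $d\Phi$ is periodic, and
\begin{equation}\label{eq:hyp}
\det\ell(x,\xi+z\,d\Phi(x))\ne0\qquad\text{for }x\in\T,\ \xi\in\R^n,\ \Im z\ne0 .
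\end{equation}

\subsection{Regularization of the coefficients}
Let $d$ be the degree of $\det\ell$ in $\zeta$.
For a small parameter $\eps>0$ put
\[
J:=d(n+3),\qquad h:=\eps^{J+1},\qquad\gamma:=\eps^{-J},\qquad\kappa:=J/(J+1).
\]
Thus $h\gamma=\eps$ and $\gamma=h^{-\kappa}$.
A family of functions depending on $\eps$ is called \emph{negligible} if it is $O(\eps^k)$ in $C^k$ for every $k$.
For a scalar, vector or matrix valued function $a$ on $\T$ with Fourier coefficients $\hat a(\eta)$, put
\[
[a]_k:=\sum_{\eta\in\mathbb Z^n}|\hat a(\eta)|\,\mathsf w(\eta)^k,\qquad\mathsf w(\eta):=(1+|\eta|)(1+h|\eta|)^\gamma .
\]
A family is \emph{tame} if each $[a]_k$ stays bounded as $\eps\to0$.
We have $[ab]_k\le[a]_k[b]_k$, so sums, products and derivatives of tame families are tame.
If $a$ is tame and negligible, then so is $h^{-j}a$ for every $j$, because $[a]_k^2\le[a]_0[a]_{2k}$.

The inequality
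\[
\gamma\log(1+h|\eta|)\le\min\{\eps|\eta|,\,|\eta|^\kappa/\kappa\}
\]
provides two kinds of tame families.
First, let $S$ be the truncation of Fourier series to $|\eta|\le1/\eps$.
For smooth $a$, the family $Sa$ is tame and $Sa-a$ is negligible.
Secondly, a fixed Gevrey function of order $s\in(1,1/\kappa)$ is tame, since its Fourier coefficients are $O(\exp(-c'|\eta|^{1/s}))$ for some $c'>0$.
This Gevrey class contains cutoff functions \cite[Sec.~1.4]{H}.
We choose two of them with values in $[0,1]$:
$\chi$ is supported in $(-2,2)^n$ and equals $1$ on $\Omega_0$, and $\chi_0$ is supported in $(-1,1)^n\cap\{\Phi>0\}$ and equals $1$ on $V$.

Applying $S$ to the coefficients of $\tilde P$, $\tilde Q$, $\tilde L$ gives operators $P_\eps$, $Q_\eps$, $\tilde L_\eps$.
Put
\[
L_\eps:=\chi P_\eps Q_\eps+(1-\chi)\tilde L_\eps .
\]
This operator has tame coefficients and equals $P_\eps Q_\eps$ on $\Omega_0$.
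Its order may exceed $m$, but the coefficients of $L_\eps-\tilde L$ are negligible.
Replacing $D$ by $D-i\gamma\,d\Phi$ we obtain the periodic operator
\[
\mathcal L:=h^me^{-\gamma\Phi}L_\eps e^{\gamma\Phi}=\sum_\alpha b_\alpha(x)(hD)^\alpha .
\]
The $b_\alpha$ are tame.
Up to $O(h)$ in every $C^k$, they are the coefficients of the polynomial
\[
\ell_\eps(x,\xi):=\ell(x,\xi-i\eps\,d\Phi(x)).
\]

\subsection{Inverting the regularized operator}
For $R\ge1$ choose $\Theta\in\Cooc(\R^n,\R^n)$ with $|\Theta(\xi)|\le|\xi|$ everywhere and $\Theta(\xi)=\xi$ for $|\xi|\le R$.
Put
\[
B:=\sum_\alpha b_\alpha(x)\,\Theta(hD)^\alpha,\qquad\Lambda:=\<hD\>,\qquad\text{where }\<\xi\>=(1+|\xi|^2)^{1/2}.
\]
On each Sobolev space $H^k(\T)$ the operator $B$ is bounded uniformly in $\eps$.

We need Bronshtein's theorem \cite{Br79}, \cite[Thm.~2.2]{PR15}:
if the coefficients of a monic polynomial depend smoothly on parameters in an open subset of $\R^k$ and all roots are always real, then the ordered roots are locally Lipschitz.

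\begin{lem}\label{lem:inv}
There is a constant $c\in(0,1]$, independent of $R$, with the following property.
For $s\in\{0,c\gamma\}$ and sufficiently small $\eps$, the operator $\Lambda^sB\Lambda^{-s}$ is invertible on $L^2(\T)$ and its inverse has norm $O(\gamma)$.
\end{lem}

\begin{proof}
The $O$-terms may depend on $R$.
For a symbol $a(x,\xi)$ put $\Op(a):=\sum_\eta e^{i\eta\cdot x}\hat a(\eta,hD)$ and $|a|_k:=\max_{|\beta|\le k}\sup|\partial_x^\beta a|$.
Summing the Fourier series and using $g(hD)e^{i\eta\cdot x}=e^{i\eta\cdot x}g(hD+h\eta)$ gives the $L^2$ bounds
\begin{equation}\label{eq:calc}
\|\Op(a)\|\le C|a|_{n+1},\qquad
\|\Op(a)\Op(b)-\Op(ab)\|\le Ch\,|\nabla_\xi a|_{n+1}\,|b|_{n+2}.
\end{equation}

(a)
Let $0\le s\le\gamma$ and put $y(\xi):=(s/\gamma)\,\xi/\<\xi\>^2$.
For a tame family $b$ we have
\[
\Lambda^sb\Lambda^{-s}=\sum_\eta\hat b(\eta)e^{i\eta\cdot x}e^{X(\eta,hD)},\qquad
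X(\eta,\xi):=s\log\frac{\<\xi+h\eta\>}{\<\xi\>}.
\]
Here $|X|\le\gamma\log(1+h|\eta|)\le\eps|\eta|$ and $X=\eps\,\eta\cdot y(\xi)+O(h|\eta|^2)$.
Taylor's formula for the exponential function and $\eps^{J+1}=h$ yield
\[
\Big|e^X-\sum_{j\le J}\frac{(\eps\,\eta\cdot y(\xi))^j}{j!}\Big|\le Ch\,\mathsf w(\eta)^{J+1}.
\]
Applying this to the $b_\alpha$, we find $\Lambda^sB\Lambda^{-s}=\Op(q)+O(h)$ in operator norm, where
\[
q(x,\xi):=\sum_{j\le J}\frac1{j!}\big(-i\eps\,y(\xi)\cdot\partial_x\big)^j\,\ell_\eps(x,\Theta(\xi)).
\]
All derivatives of $q$ are bounded uniformly in $\eps$.

(b)
We bound $\det q$ from below.
Let $\lambda_1\le\dots\le\lambda_d$ be the roots of $z\mapsto\det\ell(x,\xi+z\,d\Phi(x))$.
By \eqref{eq:hyp} they are real, and the leading coefficient $\det\ell(x,d\Phi(x))$ has no zero on $\T$.
The roots are positively homogeneous in $\xi$.
So Bronshtein's theorem gives a constant $A$ with
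\[
|\lambda_j(x,\xi)-\lambda_j(\tilde x,\xi)|\le A|x-\tilde x|\,|\xi|.
\]
Fix $x$, $\xi$ and a unit vector $e$ with $y(\xi)=|y(\xi)|e$.
Put
\[
F(\tau):=\det\ell_\eps(x+\tau e,\Theta(\xi)),\qquad\tau_0:=\eps/\<\xi\>.
\]
Up to the leading coefficient, $F(\tau)$ is the product of the numbers $-i\eps-\lambda_j(x+\tau e,\Theta(\xi))$.
Each has modulus at least $\eps$ and differs from its value at $\tau=0$ by at most $A\eps$ if $|\tau|\le\tau_0$.
Hence there is a constant $C_0$, independent of $R$, $s$, $x$, $\xi$ and $\eps$, such that
\[
|F(0)|\ge\eps^d/C_0,\qquad|F(\tau)|\le C_0|F(0)|\quad\text{for }\tau\in[-\tau_0,\tau_0].
\]
Let $F_J$ be the Taylor polynomial of $F$ of degree $J$ at $0$.
On this interval $F_J-F=O(h)$, so $|F_J|\le2C_0|F(0)|$ there if $\eps$ is small.
All norms on the polynomials of degree at most $J$ are equivalent.
After rescaling by $\tau_0$ we thus find $c\in(0,1]$, depending only on $C_0$ and $J$, such that
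\[
|F_J(z)-F(0)|\le\tfrac12|F(0)|\qquad\text{for all complex }z\text{ with }|z|\le c\tau_0 .
\]
If $s\le c\gamma$, then $z=-i\eps|y(\xi)|$ lies in this disk.
Now $q(x,\xi)$ is the value at $z$ of the Taylor polynomial of the matrix $\ell_\eps(x+\tau e,\Theta(\xi))$.
Therefore $\det q=F_J(z)+O(h)$, and $|\det q|\ge\eps^d/(4C_0)$ for small $\eps$.

(c)
It follows that the derivatives of $q^{-1}$ of order $k$ are $O(\eps^{-d(k+1)})$.
For $k\le n+2$ this is $O(\gamma)$.
By \eqref{eq:calc}, $\Op(q^{-1})$ has norm $O(\gamma)$, and both of its products with $\Lambda^sB\Lambda^{-s}$ equal $1+O(h\gamma)=1+O(\eps)$.
The Neumann series completes the proof.
\end{proof}

\subsection{Polynomial approximate solutions}

\begin{lem}\label{lem:poly}
Let $f\in\Cooc(V,E_2)$.
For small $\eps$ there are vector valued polynomials $u_\eps$ of degree at most $h^{-2}$ such that
\begin{enumerate}[(i)]
\item $P_\eps u_\eps-f$ is negligible on $\Omega_0$;
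\item $u_\eps$ is negligible on $\Omega_0\cap\{\Phi\le-a\}$ for every $a>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Regard $f$ and $\chi\Phi$ as functions on $\T$.
The latter is a Gevrey function, so $A_1:=\sup_{0<\eps\le1}[\chi\Phi]_1$ is finite.
Put
\[
A_2:=\max_{\Omega_0}|\Phi|,\qquad R:=\exp\big((A_1+A_2+2)/c\big),\qquad g:=h^me^{-\gamma\chi\Phi}\chi_0\,Sf .
\]
Since $\Phi>0$ on $\supp\chi_0$, the norm $\|g\|_{L^2}$ is bounded.
Since $[\,\cdot\,]_1$ is submultiplicative, $\|\Lambda^{c\gamma}g\|_{L^2}\le C[g]_1\le Ce^{A_1\gamma}$.
By Lemma~\ref{lem:inv} the equation $Bw=g$ has a unique solution in $L^2$, and it satisfies
\[
\|w\|_{L^2}\le C\gamma,\qquad\|\Lambda^{c\gamma}w\|_{L^2}\le C\gamma e^{A_1\gamma}.
\]
Write $w=w_0+w_1$, where $w_0$ contains the Fourier modes with $|h\eta|\le R$.
For fixed $k$ and small $\eps$,
\[
\|w_1\|_{H^k}\le Ch^{-k}R^{k-c\gamma}\|\Lambda^{c\gamma}w\|_{L^2}\le Ce^{-(A_2+1)\gamma}.
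\]
We have $\mathcal Lw_0=Bw_0=g-Bw_1$.
So $v_\eps:=Q_\eps(e^{\gamma\Phi}w_0)$ satisfies
\[
P_\eps v_\eps=\chi_0\,Sf-h^{-m}e^{\gamma\Phi}Bw_1\qquad\text{on }\Omega_0 .
\]
The last term is negligible, and so is $\chi_0\,Sf-f$.
Thus (i) holds for $v_\eps$.

The function $e^{-\gamma\Phi}v_\eps$ is a trigonometric polynomial of degree $O(1/h)$, and each of its $C^k$ norms is bounded by a power of $1/h$.
This gives (ii) for $v_\eps$.
It also shows that $v_\eps$ is entire and bounded by $e^{C/h}$ on the complex polydisk of radius $4$.
Let $u_\eps$ be its Taylor polynomial of degree $\lfloor h^{-2}\rfloor$ at $0$.
By Cauchy's estimates, $u_\eps-v_\eps$ is $O(e^{C/h}2^{-h^{-2}})$ on the polydisk of radius $2$.
Hence it is negligible on $\Omega_0$.
\end{proof}

\subsection{Passage to the limit}
So far the forward estimate has not been used, and $u_\eps$ may be exponentially large where $\Phi>0$.

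\begin{proof}[Proof of Proposition~\ref{prop:local}]
(a)
Let $v$ be a polynomial of degree at most $\nu$, where $\nu\ge1$.
Markov's inequality, applied in each variable on the box $\Omega$, gives
\begin{equation}\label{eq:markov}
\|v\|_{C^k(\Omega)}\le C_k\nu^{2k}\|v\|_{C^0(\Omega)}.
\end{equation}
Let $|v|$ attain its maximum over $\Omega$ at $x_*$.
By \eqref{eq:markov} the interior of $\Omega$ contains a ball of radius comparable to $\nu^{-2}$ on which $|v-v(x_*)|\le\frac12|v(x_*)|$.
A rescaled bump function on this ball yields a test section $\varphi$ with
\[
\|\varphi\|_{C^N}\le C\nu^{2N},\qquad\|v\|_{C^0(\Omega)}\le C\nu^{2n}\Big|\int\<\varphi,v\>\dV\Big|.
\]
Fix $\chi_1\in\Cooc((-1,1)^n)$ equal to $1$ near $\Omega\cap\{\Phi\ge-\delta_0\}$, and put $Z:=\Omega\cap\{\Phi\le-\delta_0\}$.
Apply \eqref{eq:est} to $\chi_1v$ and $\varphi$, at the level $x^0=\frac14$.
On $\Omega$ the terms $(1-\chi_1)v$ and $[P,\chi_1]v$ are supported in $Z$.
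We obtain
\begin{equation}\label{eq:key}
\|v\|_{C^k(\Omega)}\le C_k\nu^{2(k+n+N)}\big(\|Pv\|_{C^N(\Omega)}+\|v\|_{C^{N+m_P}(Z)}\big).
\end{equation}

(b)
Apply \eqref{eq:key} to $v=u_\eps$ with $k=N+m_P$.
The coefficients of $P-P_\eps$ are negligible on $\Omega$, while $\nu=h^{-2}$ is a fixed power of $1/\eps$.
So the contribution of $(P-P_\eps)u_\eps$ can be absorbed into the left side.
By Lemma~\ref{lem:poly} the remaining terms in the bracket are bounded.
Together with \eqref{eq:markov}, this shows that each norm $\|u_\eps\|_{C^k(\Omega)}$ is bounded by a power of $1/\eps$.
Consequently $Pu_\eps-f$ is negligible on $\Omega$.

Now apply \eqref{eq:key} to $v=u_{\eps/2}-u_\eps$.
The bracket decays faster than any power of $\eps$, so $v$ is negligible on $\Omega$.
Hence the sequence $u_{2^{-j}}$ converges in $\Coo(\Omega)$.
The limit $u$ satisfies $Pu=f$ and vanishes where $\Phi<0$.

(c)
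Multiply $u$ by a function of $x^0$ which is $1$ for $x^0\le\frac18$ and $0$ for $x^0\ge\frac15$.
The product has compact support in the interior of $\Omega$.
Its image under $P$ differs from $f$ only on $\Omega_0\cap\{\Phi\ge0,\,x^0\ge\frac18\}$.
By \eqref{eq:psi} it has the required property.
\end{proof}

\section{Characterization of Green-Hyperbolic Operators}

In Lemmas~\ref{lem:dual}--\ref{lem:exist} we assume that $P$ is of hyperbolic type and satisfies the forward estimate at every point.

\subsection{The estimate for the dual operator}

\begin{lem}\label{lem:dual}
The operator $\Pt$ satisfies the backward estimate at every point.
\end{lem}

\begin{proof}
Let $U$, $t$, $N$ be as in Definition~\ref{def:est}, with $t$ a coordinate on $U$.
Apply Proposition~\ref{prop:local} with $W=U$ and $\psi=t$.
Put $T_1:=t(p)+\delta/2$ and shrink $V$ so that $V\Subset U\cap\{t<T_1\}$.

Let $v\in\Cooc(V,E_2^*)$ and $f\in\Cooc(V\cap\{t>T\},E_2)$, where we may assume $T<T_1$.
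Choose $u\in\Cooc(U,E_1)$ with $Pu=f$ on $\{t\le T_1\}$.
By \eqref{eq:est} at level $T$, the section $u$ vanishes on $\{t\le T\}$.
Let $\varphi\in\Cooc(U\cap\{t<T_1\},E_1^*)$ be obtained from $\Pt v$ by \eqref{eq:ext} with $\Gamma=\{t\ge T\}$.
Then
\[
\int\<v,f\>\dV=\int\<\Pt v,u\>\dV=\int\<\varphi,u\>\dV .
\]
By \eqref{eq:est} at level $T_1$, the modulus of this integral is at most $C\|\Pt v\|_{C^N(\{t\ge T\})}\|f\|_{C^N}$.
\end{proof}

\subsection{Causal propagation}
Local solvability for $\Pt$ gives uniqueness for $P$ by Holmgren's duality argument.

\begin{lem}\label{lem:speed}
If $u\in\Coo(M,E_1)$ has past-compact support, then $\supp u\subset J^+(\supp Pu)$.
\end{lem}

\begin{proof}
(a)
Let $\psi$ be temporal on an open neighborhood $W$ of a point $p$.
Suppose that $Pu=0$ on $W$ and $u=0$ on $W\cap\{\psi<\psi(p)\}$.
We claim that $u=0$ near $p$.
By Lemma~\ref{lem:dual}, Proposition~\ref{prop:local} applies to $\Pt$ with the time orientation reversed.
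So for each $\varphi\in\Cooc(V,E_1^*)$ there is $v\in\Cooc(W,E_2^*)$ such that $\Pt v-\varphi$ is supported in $\{\psi<\psi(p)\}$.
Then
\[
\int\<\varphi,u\>\dV=\int\<\Pt v,u\>\dV=\int\<v,Pu\>\dV=0 .
\]

(b)
Let $y$ lie outside the closed set $J^+(\supp Pu)$, and choose $x\in I^+(y)$ outside it as well.
Then $Pu=0$ on $M':=I^-(x)$.
This open past set is globally hyperbolic.
Let $\psi:M'\to\R$ be a Cauchy temporal function on it.

If $z_k\in M'$ converge to a point $z\notin M'$, then $\psi(z_k)\to\infty$.
Indeed, a future-directed timelike curve ending at $z$ lies in $M'$, apart from its endpoint, and is future inextensible there.
So $\psi$ tends to $\infty$ along it.
Each of its points $z'\ne z$ satisfies $z_k\in I^+(z')$, and hence $\psi(z_k)>\psi(z')$, for large $k$.

Suppose that $\supp u$ meets $M'$.
Since $\supp u\cap J^-(x)$ is compact, $\psi$ then attains a minimum on $\supp u\cap M'$.
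This contradicts (a).
Thus $y\notin\supp u$.
\end{proof}

\subsection{Existence of Green's operators}

\begin{lem}\label{lem:exist}
The operator $P$ has an advanced Green's operator.
\end{lem}

\begin{proof}
Let $t$ be a Cauchy temporal function, $f\in\Cooc(M,E_2)$ and $K:=\supp f$.
Call $T\in\R$ \emph{attainable} if there is $u_T\in\Cooc(M,E_1)$ with $Pu_T=f$ on $\{t<T\}$.
All sufficiently negative $T$ are attainable.
By Lemma~\ref{lem:speed}, the restriction of $u_T$ to $\{t<T\}$ is unique and vanishes outside $J^+(K)$.
Fix a compact neighborhood $K'$ of $K$.
Multiplying by a function which is $1$ on $J^+(K)$ and supported in $J^+(K')$, we may assume $\supp u_T\subset J^+(K')$.

Suppose that the attainable numbers have a finite supremum $T_*$.
Apply Proposition~\ref{prop:local} with $\psi=t$ at the points of the compact set $J^+(K')\cap\{t=T_*\}$.
Finitely many of the resulting neighborhoods $V_i$, with constants $\delta_i$, cover this set.
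For some positive $\delta'$ smaller than all $\delta_i$, they also cover the compact set $J^+(K')\cap\{|t-T_*|\le\delta'\}$.
Choose $\rho_i\in\Cooc(V_i)$ whose sum is $1$ on the latter set, and an attainable $T>T_*-\delta'$.

The section $r:=f-Pu_T$ is supported in $J^+(K')\cap\{t\ge T\}$.
Hence $r=\sum_i\rho_ir$ on $\{t<T_*+\delta'\}$.
On that region we can solve $Pv_i=\rho_ir$ with $v_i\in\Cooc(M,E_1)$.
Then $u_T+\sum_iv_i$ shows that $T_*+\delta'$ is attainable, a contradiction.

So every $T$ is attainable, and the restrictions of the $u_T$ fit together to a smooth section $G_+f$.
It satisfies $PG_+f=f$ and is supported in $J^+(K)$.
By Lemma~\ref{lem:speed}, $P$ is injective on sections with past-compact support.
Hence $G_+$ is linear and $G_+Pv=v$ for $v\in\Cooc(M,E_1)$.
\end{proof}

\begin{thm}\label{thm:onesided}
Let $M$ be globally hyperbolic and let $P$ be of hyperbolic type.
The following are equivalent:
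\begin{enumerate}[(i)]
\item $P$ has an advanced Green's operator;
\item $\Pt$ has a retarded Green's operator;
\item $P$ is forward solvable for some Cauchy temporal function;
\item $P$ satisfies the forward estimate at every point.
\end{enumerate}
In particular, $P$ is Green hyperbolic if and only if it satisfies the forward and the backward estimate at every point.
\end{thm}

\begin{proof}
Lemma~\ref{lem:easy} gives (i)$\Rightarrow$(iii)$\Rightarrow$(iv), and Lemma~\ref{lem:exist} gives (iv)$\Rightarrow$(i).
For the same reason, (ii) is equivalent to the backward estimate for $\Pt$.
Lemma~\ref{lem:dual}, applied to $P$ and, with time reversed, to $\Pt$, shows that this is equivalent to (iv).
\end{proof}

This covers the direct sum of a wave operator and a Dirac-type operator, which is the example behind \cite[Rem.~3.18]{B15}.
There (iii) takes the place of the classical Cauchy problem.

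\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $M$ be globally hyperbolic and let $P$ be a differential operator with smooth coefficients and nondegenerate symbol.
The following are equivalent:
\begin{enumerate}[(i)]
\item $P$ is Green hyperbolic;
\item $P$ has an advanced and a retarded Green's operator;
\item no timelike covector is characteristic, and the Cauchy problem is uniquely solvable on every smooth spacelike Cauchy hypersurface;
\item no timelike covector is characteristic, and the Cauchy problem is uniquely solvable on the level sets of some Cauchy temporal function;
\item no timelike covector is characteristic, and $P$ satisfies the forward and the backward estimate at every point.
\end{enumerate}
\end{thm}

\begin{proof}
The implications (i)$\Rightarrow$(ii) and (iii)$\Rightarrow$(iv) are immediate.
Assume (ii).
By Proposition~\ref{prop:LM} no timelike covector is characteristic.
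For a smooth spacelike Cauchy hypersurface $\Sigma$, the set $J^+(\Sigma)$ is past compact and equal to its own causal future.
So $P$ is bijective on the sections supported there, and likewise for $J^-(\Sigma)$.
Lemma~\ref{lem:cauchy} gives (iii).

Lemmas~\ref{lem:cauchy} and \ref{lem:easy}, used for both time orientations, give (iv)$\Rightarrow$(v).
Finally, (v) implies that $P$ is weakly hyperbolic by Proposition~\ref{prop:LM}.
Then (i) follows from Theorem~\ref{thm:onesided}.
\end{proof}

\begin{ex}
A symmetric hyperbolic system is locally, up to an invertible matrix factor, of the form $\sum_jA_j\partial_j+B$, where the $A_j$ are Hermitian and $\sum_j\theta_jA_j$ is positive definite for future-directed timelike $\theta$.
If $x^0$ is temporal and $u$ has compact support, integration by parts gives
\[
\Big|\frac{d}{dx^0}\int\<A_0u,u\>\,dx'\Big|\le C\int(|u|^2+|Pu|^2)\,dx'.
\]
Gr\"onwall's lemma yields both estimates with $N=0$.
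Thus \cite[Thm.~5.9]{B15} is a special case of (v)$\Rightarrow$(i).
\end{ex}

\subsection{Locality and factors}
The symbol conditions and the estimates are local.
So Theorems~\ref{thm:onesided} and \ref{thm:main} have the following consequence.

\begin{cor}
Let $P$ have nondegenerate symbol or be of hyperbolic type.
If $P$ is Green hyperbolic on each member of a cover of $M$ by globally hyperbolic open sets, then it is Green hyperbolic on $M$.
If it is Green hyperbolic on $M$, then it is so on every globally hyperbolic open subset, causally compatible or not.
\hfill\qed
\end{cor}

Earlier results on factors treat the case where $P^2$, or both $P^*P$ and $PP^*$, are Green hyperbolic \cite[Cor.~3.15, Cor.~3.19]{B15}, and first-order factors of wave operators \cite{Mu11}.
For nondegenerate symbols a single arbitrary product suffices.

\begin{cor}
Let $P_1$ and $P_2$ have nondegenerate symbols.
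If $P_2P_1$ is Green hyperbolic, then so are $P_1$ and $P_2$.
\end{cor}

\begin{proof}
The symbol $\sigma_{P_2}\sigma_{P_1}$ of the product is nondegenerate.
By Theorem~\ref{thm:main} it is invertible on timelike covectors, and hence so is $\sigma_{P_1}$.
The estimates for $P_2P_1$ imply those for $P_1$, with $N$ increased by the order of $P_2$.
Thus $P_1$ is Green hyperbolic.
The same argument applied to the dual product shows that ${}^tP_2$, and hence $P_2$, is Green hyperbolic.
\end{proof}

\section{A Semi-Green-Hyperbolic Operator Which Is Not Green Hyperbolic}

\subsection{The operator}
Let $M=\R^2$ with coordinates $(s,y)$ and metric $-ds\,dy$, time oriented so that $J^+(s,y)=[s,\infty)\times[y,\infty)$.
Choose
\begin{itemize}
\item $\rho\in\Cooc((1,2))$ with $\rho\ge0$ and $\int\rho=1$;
\item $\chi\in\Cooc((\frac34,3))$ with $0\le\chi\le1$ and $\chi=1$ on $[1,2]$;
\item a smooth $\omega:\R\to[\frac1{10},2]$, constant near $\pm\infty$, with $\omega(r)=1/r$ on $[1,8]$.
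\end{itemize}
Put $\lambda_k:=\exp(4^k)$ and $\rho_k(r):=\rho(4^kr)$.
For $k\ge1$ let
\[
\alpha_k:=\lambda_k^{-1}\rho_k(s)\rho_k(y),\qquad\beta_k:=\lambda_k^{-1}\rho_{k-1}(s)\rho_k(y).
\]
The series
\[
\alpha:=\sum_{k\ge1}\alpha_k,\qquad\beta:=\sum_{k\ge1}\beta_k,\qquad a:=\sum_{k\ge1}\chi(4^ky)\,\lambda_k^{-\omega(4^ks)}
\]
converge uniformly with all derivatives.
In each series, different terms are supported over disjoint intervals in $y$.
Define
\[
P:=\begin{pmatrix}a\,\partial_s+i&-\alpha\\-\beta&\partial_y\end{pmatrix}.
\]
The idea is that a wave of very high frequency travels along a staircase issuing from the origin and loses frequency at each step.
The couplings allow it to pass the corners only towards the future.

\begin{thm}\label{thm:counter}
The operator $P$ has an advanced and a retarded Green's operator, but $\Pt$ has no retarded Green's operator.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:counter}}
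Fix $L\ge2$ and let $\F$ be the Fr\'echet space of smooth functions supported in $[-L,\infty)^2$.
Norms are taken over $[-L,L']$ or $[-L,L']^2$, where $L'\ge2$ is arbitrary but fixed.

(a)
We show that $A:=a\partial_s+i$ is bijective on $\F$.
The function $\mu(y):=\sum_k\chi(4^ky)\lambda_k^{-1/20}$ satisfies $\mu\le1$, $a\ge\mu^{40}$ and $|\partial_s^ja|\le C_j\mu$.
For fixed $y$, let $R_y$ be the inverse of $A$ on smooth functions of $s$ supported in $[-L,\infty)$.
If $\mu(y)=0$, then $R_y=-i$.
Otherwise
\[
R_yf(s)=\int_{-\infty}^s\exp\Big(-i\int_{s'}^s\frac{ds''}{a(s'',y)}\Big)\frac{f(s')}{a(s',y)}\,ds' .
\]
This formula and the differential equation give $\|R_yf\|_{C^j}\le C_j\mu^{-40(j+1)}\|f\|_{C^j}$.
On the other hand,
\[
R_yf=-i\sum_{l<K}(ia\partial_s)^lf+R_y(ia\partial_s)^Kf,\qquad\|(ia\partial_s)^Kf\|_{C^j}\le C\mu^K\|f\|_{C^{j+K}}.
\]
With $K=40(j+1)$ we obtain $\|R_yf\|_{C^j}\le C_j\|f\|_{C^{j+K}}$, uniformly in $y$.

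For $f\in\F$ put $(Rf)(\cdot,y):=R_yf(\cdot,y)$.
The uniform bounds and the identity
\[
R_y-R_{y'}=R_y\big(a(\cdot,y')-a(\cdot,y)\big)\partial_sR_{y'}
\]
show that $Rf$ is continuous in $y$ with all $s$-derivatives, and then that it is differentiable in $y$ with
\[
\partial_yRf=R\big(\partial_yf-(\partial_ya)\,\partial_sRf\big).
\]
By induction $Rf$ is smooth.
So $R$ is the inverse of $A$ on $\F$.
The operator $\partial_y$ has the inverse $Y=\int_{-\infty}^y$.

(b)
The equation $P(u_1,u_2)=(f_1,f_2)$ in $\F^2$ is equivalent to
\begin{equation}\label{eq:schur}
u_1=R(f_1+\alpha u_2),\qquad(1-H)u_2=Y(f_2+\beta Rf_1),\qquad H:=Y\beta R\alpha .
\end{equation}
Since $R$ acts along the lines $y=\mathrm{const}$, we have $H=\sum_{k\ge1}H_k$ with $H_k:=Y\beta_kR\alpha_k$.
For $y\in\supp\rho_k$ and $4^{-k}\le s\le8\cdot4^{-k}$ we have $a=e^{-1/s}$.
Let $\Phi$ be a primitive of $e^{1/s}$ on $(0,\infty)$.
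Then
\begin{multline}\label{eq:Hk}
H_kf(s,y)=\lambda_k^{-2}\rho_{k-1}(s)e^{-i\Phi(s)}\\
\times\int_{-\infty}^y\rho_k(y')^2\int e^{i\Phi(s')}\Phi'(s')\rho_k(s')f(s',y')\,ds'\,dy'.
\end{multline}
In particular $H_jH_k=0$ unless $j=k-1$.

On $\supp\rho_k$ we have $\lambda_k^{1/2}\le\Phi'\le\lambda_k$ and $|\partial_s^j\Phi'|\le C_j16^{kj}\Phi'$.
Integrating by parts $K\ge0$ times in $s'$ therefore gives
\[
\|H_kf\|_{C^l}\le C_{l,K}\,\lambda_k^{l-K/3}\|f\|_{C^{l+K}}.
\]
Use this with large $K$ for $H_k$ and with $K=0$ for the other factors, and note that $\lambda_1\cdots\lambda_{k-1}\le\lambda_k^{1/3}$.
With $C_{l,0}\ge1$ we get
\[
\|H_jH_{j+1}\cdots H_kf\|_{C^l}\le C_{l,0}^k\,C_{l,K}\,\lambda_k^{(4l-K)/3}\|f\|_{C^{l+K}} .
\]
For $K>4l$ this is summable over $1\le j\le k<\infty$.
So $\sum_{p\ge0}H^pf$ converges in $\F$, and this series inverts $1-H$.
Hence $P$ is bijective on $\F^2$ for every $L\ge2$.
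The operators $R$, $Y$, $\alpha$, $\beta$ preserve the property of being supported in the causal future of a given compact set.
Thus the inverse of $P$ defines an advanced Green's operator $G_+$.

(c)
With time reversed, (a) gives inverses $R_-$ and $Y_-$ which integrate from the future.
The function $\alpha_k$ is supported in $s<2\cdot4^{-k}$ and $\beta_k$ in $s>4\cdot4^{-k}$.
Hence $\beta R_-\alpha=0$, and the analog of \eqref{eq:schur} directly yields a retarded Green's operator.

(d)
Consider the test sections
\[
f^{(k)}:=\big(0,\,e^{-i\Phi(s)}\rho_k(s)\rho(-y)\big),\qquad\varphi:=\big(0,\,e^{i\Phi(s)}\rho(s)\rho(y)\big).
\]
Applying $Y$ to the second component of $f^{(k)}$ gives a function equal to $e^{-i\Phi}\rho_k(s)$ for $y\ge0$.
By \eqref{eq:Hk}, if a function equals $e^{-i\Phi}\rho_j(s)$ for $y\ge4^{-j}$, then its image under $H_j$ equals $c_je^{-i\Phi}\rho_{j-1}(s)$ for $y\ge2\cdot4^{-j}$.
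Here
\[
c_j=\lambda_j^{-2}\int\rho_j^2\,dy\int\Phi'\rho_j^2\,ds\ge c\,\lambda_j^{-3}
\]
with a constant $c>0$.
So on $(1,2)^2$ the second component of $G_+f^{(k)}$ is $c_1\cdots c_k\,e^{-i\Phi}\rho(s)$.
Consequently, for some $c'>0$,
\[
\int\<\varphi,G_+f^{(k)}\>\dV\ge c'c^k\lambda_k^{-4}.
\]
Suppose that $\Pt$ had a retarded Green's operator $G_-^*$.
The supports of $G_-^*\varphi$ and $G_+f^{(k)}$ have compact intersection, so the integral would equal $\int\<G_-^*\varphi,f^{(k)}\>\dV$.
Since $G_-^*\varphi$ is smooth, integration by parts in $s$ shows that this is $O(\lambda_k^{-K})$ for every $K$.
For $K=5$ we have a contradiction.
\hfill\qed

\medskip
By Lemma~\ref{lem:easy} this operator satisfies both estimates at every point.
Hence the hypotheses on the symbol cannot be omitted from Theorem~\ref{thm:onesided} or from the implication (ii)$\Rightarrow$(i) of Theorem~\ref{thm:main}.

\end{document}
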